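\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Claim]{claim}

\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\newcommand{\LER}{\textup{\textsc{List Edge Recoloring}}}
\newcommand{\ER}{\textup{\textsc{Edge Recoloring}}}

\title{Edge recoloring in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
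  We study the problem of transforming one proper edge coloring into another by
  recoloring one edge at a time. In a tree of maximum degree $\Delta$, this is
  always possible when every edge has $\Delta+1$ available colors. The complexity
  of the problem in trees with arbitrary lists has been open since the work of
  Ito, Kami\'nski and Demaine. We prove that it is \PSPACE-complete, already in
  trees of radius two with lists of size at most five. Our main result is that
  neither lists nor an unbounded number of colors are needed: for every
  sufficiently large fixed $k$, it is \PSPACE-complete to decide whether two
  $k$-edge-colorings of a tree can be transformed into one another.
\end{abstract}

Given a properly edge-colored graph, a \emph{recoloring} changes the color of a
single edge so that the coloring remains proper. If the edges come with lists of
allowed colors, the new color must be taken from the list. Two edge colorings are
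\emph{equivalent} if a sequence of recolorings leads from one to the other. The
problem \LER{} asks whether two given list edge colorings of a graph are
equivalent, and $k$-\ER{} is the special case in which every list is
$\{1,\dots,k\}$.

These problems belong to combinatorial reconfiguration,
see~\cite{vdH13,Nis18} for surveys. Their analog for vertex colorings is
polynomial with three colors~\cite{CHJ11} and \PSPACE-complete with four or
more~\cite{BC09}. The edge version was introduced by Ito, Kami\'nski and
Demaine~\cite{IKD12}, who proved that \LER{} is \PSPACE-complete in planar
subcubic graphs with six colors. Osawa, Suzuki, Ito and Zhou~\cite{OSIZ18}
lowered the number of colors to four. They also proved that $k$-\ER{} is
\PSPACE-complete in planar graphs of bounded bandwidth for every $k\ge5$.

On the positive side, the attention has gone to trees. Ito, Kami\'nski and
Demaine~\cite{IKD12} showed that if the size of each list exceeds the degrees of
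both ends of the edge, then any two list edge colorings of an $n$-vertex tree are
joined by $O(n^2)$ recolorings. This sufficient condition was later
improved~\cite{IKZ12}. In particular, the $(\Delta+1)$-edge-colorings of a tree
of maximum degree $\Delta$ are all equivalent, and the corresponding Glauber
dynamics even mixes in polynomial time~\cite{DHP20}. These results do not tell us
how to decide equivalence when the lists are shorter. The complexity of \LER{} in
trees was left open, as recorded by Osawa \emph{et
al.}~\cite[Section~1.2]{OSIZ18}.

The reductions of~\cite{IKD12,OSIZ18} replace the vertices and edges of a
constraint graph with gadgets, so the graphs they produce inherit its cycles. We
show that cycles can be dispensed with, and settle the question in two settings.

\subsection*{Equivalence in trees of radius two}

A list edge coloring of a star is a matching between edges and colors that covers
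all the edges. In stars, our problem is thus a case of matching reconfiguration,
which is polynomial~\cite{IDH11}. In Section~\ref{sec:list}, we prove that one
more level makes it hard.

\begin{restatable}{theorem}{thmlist}\label{thm:list}
  \LER{} is \PSPACE-complete in trees. This holds even if the lists have size at
  most $5$ and the tree consists of a vertex with pendant paths of length at most
  $2$.
\end{restatable}

We view the edges at the central vertex as pebbles and the colors as cells,
exactly one of which is empty. The computation is carried out by the empty cell,
which rotates the pebbles along cycles that share some cells (see
Section~\ref{sec:board}). The idea of encoding constraint logic by such rotations
comes from the hardness proofs for Subway Shuffle by De Biasi and
Ophelders~\cite{DO15} and for $1\times1$ Rush Hour by Brunner \emph{et
al.}~\cite{BCD21}. We need our own construction, because a tree gives little
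control on how a pebble moves between its allowed cells.

\subsection*{Equivalence with a fixed number of colors}

In Theorem~\ref{thm:list}, the whole instance is encoded in the lists around one
vertex of large degree. With $k$ colors, degrees are at most $k$, and the two
sides of an edge of the tree interact only through the color of that edge. One
could hope for dynamic programming to succeed in this situation. Our main result
rules this out, unless $\textsf{P}=\PSPACE$.

\begin{restatable}{theorem}{thmfixed}\label{thm:fixed}
  There is a constant $k_0$ such that for every fixed $k\ge k_0$, the problem
  $k$-\ER{} is \PSPACE-complete in trees of bounded bandwidth.
\end{restatable}

By~\cite{IKD12}, the trees in Theorem~\ref{thm:fixed} need to have maximum degree
$k$. Thus, for large $\Delta$, the problem is trivial with $\Delta+1$ colors and
\PSPACE-complete with $\Delta$ colors. The additional idea is that a single edge
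can keep many independent bits synchronized between its two ends: each bit is
switched by letting the color of the edge travel around its own triangle of
colors. The proof is completed in Section~\ref{sec:fixed}. We do not determine
the least possible $k_0$. The problem is polynomial for $k\le3$, by~\cite{CHJ11}
applied to the line graph.

For a fixed number of colors, vertex recoloring is known to be \PSPACE-complete
in graphs of bounded bandwidth~\cite{Wro18} and in chordal graphs~\cite{HIZ17}.
Line graphs of trees are claw-free block graphs, and in particular chordal, so
Theorem~\ref{thm:fixed} strengthens both results.

\begin{corollary}
  For every fixed $k\ge k_0$, deciding whether two proper vertex $k$-colorings
  are joined by single-vertex recolorings is \PSPACE-complete in claw-free block
  graphs of bounded bandwidth.
\end{corollary}

\section{Preliminaries}\label{sec:def}

We write $[k]=\{1,\dots,k\}$. Given lists $L(e)$ for the edges of a graph, an
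\emph{$L$-coloring} is a proper edge coloring in which each edge $e$ has a color
of $L(e)$. A graph has \emph{bandwidth} at most $w$ if its vertices can be
ordered so that the ranks of adjacent vertices differ by at most $w$. For fixed
$w$, such an ordering can be found in polynomial time when it
exists~\cite{Sax80}. Our problems belong to \PSPACE{} by Savitch's
theorem~\cite{Sav70}, since a sequence of recolorings can be guessed one step at
a time. We only discuss hardness.

We reduce from the nondeterministic constraint logic of Hearn and
Demaine~\cite{HD05}. A \emph{constraint graph} is a cubic graph in which each
vertex is labeled \textsc{and} or \textsc{or}. At an \textsc{and} vertex, one
incident edge is \emph{heavy} and the other two are \emph{light}. An \textsc{and}
vertex has two \emph{supports}: the set consisting of its heavy edge, and the set
of its two light edges. An \textsc{or} vertex has three supports, each consisting
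of one incident edge. An orientation is \emph{legal} if every vertex has a
support whose edges all point to it. Two legal orientations are
\emph{equivalent} if one can go from one to the other through legal orientations,
reversing one edge at a time. We use the following theorem of van der Zanden.

\begin{theorem}[\cite{vdZ15}]\label{thm:ncl}
  There is a constant $w$ such that deciding whether two legal orientations of a
  constraint graph of bandwidth at most $w$ are equivalent is \PSPACE-complete.
\end{theorem}

A \emph{board} consists of a finite set of \emph{cells} and a finite set of
\emph{pebbles}. Each pebble has a set of allowed cells, its \emph{range}, and is
either \emph{free} or \emph{guided}. The range of a guided pebble has three
cells, written $x-y-z$, and we call $x$ and $z$ its \emph{ends}. A
\emph{placement} puts the pebbles on distinct cells, each within its range. A
\emph{move} takes one pebble to an empty cell of its range, with the restriction
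that a guided pebble cannot go directly from one end to the other. A sequence of
moves is \emph{reduced} if no move is immediately followed by its reverse.

\section{Sliding pebbles with a single empty cell}\label{sec:board}

We first describe the objects that our boards simulate. A \emph{track} has four
\emph{positions} $0,1,2,3$ and three \emph{steps}, where step $j$ lies between
positions $j-1$ and $j$. Each step has a sign. When the track is in position $i$,
step $j$ is \emph{closed} if its sign is $+$ and $i\ge j$, or if its sign is $-$
and $i<j$. Otherwise it is \emph{open}. We call this the \emph{status} of the
step. The \emph{type} of a track is the sequence of its three signs.

A \emph{machine} is a set of tracks, divided into (possibly empty) groups called
\emph{carousels}, together with a collection of disjoint pairs of steps. Paired
steps are called \emph{partners}, and must belong to different carousels. A
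\emph{state} assigns a position to each track so that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} in each carousel, at most one track is in position $1$ or $2$;
\item\label{S2} no two partners are both closed.
\end{enumerate}
Two states differ by a \emph{flip} of the step $s$ if the track of $s$ moves
between the two positions next to $s$, and all other tracks stay in place. Such a
flip changes the status of $s$ and of no other step.

Each carousel is given a set of \emph{stations}: a \emph{home} $h$, and two
further stations $z_1(\tau)$ and $z_2(\tau)$ for each of its tracks $\tau$. We
set $z_0(\tau)=z_3(\tau)=h$, and we say that step $j$ of $\tau$ \emph{joins}
$z_{j-1}(\tau)$ and $z_j(\tau)$. The tracks of a carousel thus form triangles
that meet in $h$. In particular, distinct steps join distinct pairs of stations.

\begin{proposition}\label{prop:board}
  Given a machine with $N$ tracks and $Q$ carousels, one can construct in
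  polynomial time a board with at most $14N+Q+1$ cells, and a placement
  $P(\sigma)$ for any given state $\sigma$, with the following properties. Each
  carousel has a free pebble, its \emph{runner}, whose range is the set of its
  stations. All the other ranges have size at most $3$. Moreover:
  \begin{enumerate}
  \item\label{it:do} If $\sigma'$ is obtained from $\sigma$ by a flip that takes
    a track $\tau$ from position $i$ to position $i'$, then some sequence of
    moves leads from $P(\sigma)$ to $P(\sigma')$ with exactly one move of a
    runner, namely from $z_i(\tau)$ to $z_{i'}(\tau)$.
  \item\label{it:read} Let $P_0=P(\sigma_0),P_1,\dots,P_n$ be the placements met
    along any sequence of moves. There are states $\sigma_1,\dots,\sigma_n$ such
    that for every $t\ge 1$:
    \begin{enumerate}[label=(\alph*),ref=\theenumi\alph*]
    \item\label{it:a} if $P_t=P(\sigma)$ for some state $\sigma$, then
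      $\sigma_t=\sigma$;
    \item\label{it:b} either $\sigma_t=\sigma_{t-1}$, or they differ by a flip
      and the $t$-th move is not that of a runner;
    \item\label{it:c} all steps $s$ but at most one satisfy the following: $s$
      has different statuses in $\sigma_0$ and $\sigma_t$ if and only if an odd
      number of the first $t$ moves take a runner between the two stations joined
      by $s$.
    \end{enumerate}
  \end{enumerate}
\end{proposition}

Item~\ref{it:c} says that the state can be recovered, up to one step, by watching
the runners alone. It is what allows two boards to communicate through a common
pebble.

\subsection{Building the board}

A \emph{lock} is a pair of partners, or a single step that has no partner. The
cells of the board are the stations, one cell $o$ called the \emph{hub}, one cell
for each lock, and three cells $a_s,b_s,c_s$ for each step $s$. This makes at
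most $14N+Q+1$ cells. We denote by $\ell_s$ the cell of the lock that contains
$s$.

Let $s$ be step $j$ of a track $\tau$. We set
$(p_s,q_s)=(z_{j-1}(\tau),z_j(\tau))$ if $s$ has sign $+$, and
$(p_s,q_s)=(z_j(\tau),z_{j-1}(\tau))$ otherwise. Thus $p_s$ is the station on the
side where $s$ is open, and $q_s$ is the one on the side where it is closed. We
call $a_s$ the \emph{shelf} of $s$ at $q_s$, and $b_s$ the \emph{shelf} of $s$ at
$p_s$. In addition to the runners, the board has the following pebbles.
\begin{itemize}
\item Each step $s$ has a \emph{gate} with range $a_s-o-c_s$ and a \emph{bolt}
  with range $\{\ell_s,c_s\}$.
\item Each lock has a \emph{key}. Its range is $b_s-\ell_s-b_{s'}$ if the lock is
  $\{s,s'\}$, and $\{b_s,\ell_s\}$ if the lock is $\{s\}$.
\item For each shelf $x$ at a station $z$ that is not a home, there is a
  \emph{filler} with range $\{x,z\}$.
\item Each track has one more filler, its \emph{home filler}. Its range is
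  $x-h-x'$, where $x$ and $x'$ are the shelves of its steps $1$ and $3$ at the
  home $h$.
\end{itemize}
Ranges written with dashes are those of guided pebbles. Note that each shelf is
in the range of exactly one filler, and that the range of each filler contains
exactly one station.

Given a state $\sigma$, we define $P(\sigma)$ as follows. For each step $s$, we
place pebbles according to this table:
\begin{center}
  \begin{tabular}{l|cccc}
    & $a_s$ & $b_s$ & $c_s$ & $\ell_s$\\\hline
    $s$ open & gate & filler & bolt & \\
    $s$ closed & filler & key & gate & bolt
  \end{tabular}
\end{center}
A key that is not placed by the table goes to the cell of its lock, and a filler
that is not placed by the table goes to its station. The runner of a carousel
goes to $z_i(\tau)$ if one of its tracks $\tau$ is in a position $i\in\{1,2\}$,
and to the home otherwise.

\begin{observation}\label{obs:placement}
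  $P(\sigma)$ is a placement in which the hub is the only empty cell, and it
  determines $\sigma$.
\end{observation}

\begin{proof}
  The cells $a_s,b_s,c_s$ are filled by the table. By~\ref{S2}, each key is
  placed once, and the cell of a lock holds either its key or the bolt of its
  only closed step.

  Consider a track in position $i$. Whatever the sign of step $j$, its shelf at
  $z_{j-1}$ holds a filler exactly when $i<j$, and its shelf at $z_j$ holds a
  filler exactly when $i\ge j$. Hence, for $j\in\{1,2\}$, the station $z_j$ holds
  the filler of step $j$ if $i<j$, the runner if $i=j$, and the filler of step
  $j+1$ if $i>j$. The home filler is on the shelf of step $1$ if $i=0$, on the
  shelf of step $3$ if $i=3$, and at the home otherwise. By~\ref{S1}, each home
  holds exactly one pebble.

  Finally, the gates give the status of every step, hence the position of every
  track.
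\end{proof}

Every placement therefore has exactly one empty cell, which we call the
\emph{hole}. We describe moves by following the hole. The \emph{ring} of a step
$s$ is the cyclic sequence of cells
\[
  o,\ a_s,\ q_s,\ p_s,\ b_s,\ \ell_s,\ c_s,
\]
see Figure~\ref{fig:ring}. To \emph{rotate} the ring is to move the hole once
around it, starting from the hub: in this order if $s$ is open, and in the
opposite order if $s$ is closed.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[cell/.style={draw,circle,minimum size=7mm,inner sep=0pt}]
    \foreach \i/\n in {0/o,1/a_s,2/q_s,3/p_s,4/b_s,5/\ell_s,6/c_s}
      \node[cell] (n\i) at ({90-\i*360/7}:2cm) {$\n$};
    \foreach \i/\j/\n in {0/1/gate,1/2/filler,2/3/runner,3/4/filler,4/5/key,5/6/bolt,6/0/gate}
      \draw[->] (n\i) -- node[auto] {\small\n} (n\j);
  \end{tikzpicture}
  \caption{Closing the step $s$. The hole follows the arrows, and the pebble
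    named on each arrow moves in the opposite direction.}
  \label{fig:ring}
\end{figure}

\begin{lemma}\label{lem:rotate}
  If two states $\sigma$ and $\sigma'$ differ by a flip of $s$, then the ring of
  $s$ can be rotated in $P(\sigma)$, and the result is $P(\sigma')$.
\end{lemma}

\begin{proof}
  As moves are reversible, we may assume that $s$ is open in $\sigma$. The table
  gives the pebbles on $a_s$, $b_s$ and $c_s$. Since $\sigma'$
  satisfies~\ref{S2}, the partner of $s$, if any, is open, so the key is on
  $\ell_s$. The track of $s$ is in position $1$ or $2$ in at least one of the two
  states, so by~\ref{S1} the other tracks of its carousel are in position $0$ or
  $3$. The runner is thus on $p_s$. By the proof of
  Observation~\ref{obs:placement}, the station $q_s$ holds the filler whose range
  contains $a_s$. The seven moves of Figure~\ref{fig:ring} can then be performed
  in turn, and they bring the six pebbles involved to their cells in
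  $P(\sigma')$.
\end{proof}

\subsection{Controlling the excursions of the hole}

The hole may leave a ring, and a runner may jump between any two stations of its
carousel. We show that such deviations always lead to a dead end. An
\emph{excursion} from $\sigma$ is a non-empty sequence of moves that starts from
$P(\sigma)$, and in which the hub is occupied after every move except possibly
the last one. It is \emph{complete} if the hub is empty at the end.

\begin{lemma}\label{lem:excursion}
  A reduced excursion from $\sigma$ contains at most one move of a runner. If it
  is complete, then it is the rotation of the ring of a step that can be flipped
  in $\sigma$.
\end{lemma}

\begin{proof}
  We record which pebbles can enter each cell other than the hub:
  \begin{itemize}
  \item $a_r$: the gate of $r$ from the hub, or a filler from $q_r$;
  \item $b_r$: the key from $\ell_r$, or a filler from $p_r$;
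  \item $c_r$: the gate of $r$ from the hub, or the bolt of $r$ from $\ell_r$;
  \item $\ell_r$: the key, the bolt of $r$, or the bolt of the partner of $r$;
  \item a station: the runner, or a filler from a shelf at this station.
  \end{itemize}
  The first move takes the gate of some step $s$ to the hub. Let $C$ be the
  carousel of $s$. No other gate moves during the excursion, since it would have
  to enter the hub. Consequently, if the hole reaches $a_r$ or $c_r$ for a step
  $r\ne s$, the only possible move is the reverse of the previous one, and the
  excursion stops. We say that the excursion is \emph{lost} from some point on if
  it is not complete and contains no later move of a runner.

  \begin{claim}\label{cl:lost}
    If the hole goes from a station of $C$ to a shelf of a step $r\ne s$, then
    the excursion is lost.
  \end{claim}

  We have just seen this if the shelf is $a_r$. Assume that it is $b_r$. The next
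  move, if any, is that of the key, and takes the hole to $\ell_r$. The key
  cannot move back, so the following move, if any, is that of a bolt. It takes
  the hole to $c_r$ or to $c_{r'}$, where $r'$ is the partner of $r$. The step
  $r$ belongs to $C$, so $r'$ does not. Both are thus distinct from $s$, and the
  excursion stops. This proves the claim.

  \begin{claim}\label{cl:cross}
    Assume that the hole goes from a shelf of $s$ to the corresponding station
    $z$, and let $z'$ be the other station joined by $s$. Then either the
    excursion is lost after at most one move of a runner, or its next two moves
    take the runner from $z'$ to $z$ and the hole to the shelf of $s$ at $z'$.
  \end{claim}

  The step $s$ has only one shelf at $z$, and the filler that has just moved
  there cannot move back. So if the next move is that of a filler, the excursion
  is lost by Claim~\ref{cl:lost}. Otherwise the runner enters $z$, and the hole
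  goes to another station $z''$ of $C$. The runner cannot move back, so the
  following move is that of a filler. By Claim~\ref{cl:lost}, the excursion is
  lost unless this filler comes from a shelf of $s$, in which case $z''=z'$. If
  the excursion stops before these two moves are made, it is not complete. This
  proves the claim.

  Assume first that $s$ is open in $\sigma$. After the first move the hole is on
  $a_s$, and it can only continue to $q_s$. By Claim~\ref{cl:cross}, we may
  assume that it then goes to $p_s$ and to $b_s$. From there, it can only
  continue to $\ell_s$, and then to $c_s$ or to $c_{s'}$, where $s'$ is the
  partner of $s$. In the latter case the excursion stops. In the former, the only
  possible move is that of the gate of $s$, which completes the rotation of the
  ring.

  Assume now that $s$ is closed in $\sigma$. After the first move the hole is on
  $c_s$, and it can only continue to $\ell_s$. If the bolt of the partner of $s$
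  moves next, the excursion stops. Otherwise the key moves, and the hole goes to
  $b_s$, from where it can only continue to $p_s$. By Claim~\ref{cl:cross}, we
  may assume that it then goes to $q_s$ and to $a_s$. The only possible move is
  now that of the gate of $s$, which completes the rotation of the ring.

  In both cases a runner moves at most once, and a complete excursion is the
  rotation of the ring of $s$. It remains to check that $s$ can then be flipped
  in $\sigma$. In $P(\sigma)$, the runner of $C$ is on $p_s$ if $s$ is open, and
  on $q_s$ if $s$ is closed. If this station is not the home, it gives the
  position of the track of $s$, which is next to $s$. If it is the home, then $s$
  is step $1$ or $3$, and its status shows that the track is in position $0$ or
  $3$ respectively, again next to $s$. Either way, no other track of $C$ is in
  position $1$ or $2$, so flipping $s$ preserves~\ref{S1}. Opening a step
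  preserves~\ref{S2}. Finally, if $s$ is open, then the excursion took the key
  from $\ell_s$. The partner of $s$, if any, is thus open, and closing $s$
  preserves~\ref{S2} as well.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:board}}

\begin{proof}
  Item~\ref{it:do} is Lemma~\ref{lem:rotate}. For item~\ref{it:read}, cut the
  first $t$ moves at the times when the hub is empty. This gives some pieces that
  end with an empty hub, possibly followed by one that does not. In each piece,
  repeatedly delete a move followed by its reverse. This changes neither the
  first and last placements of the piece, nor the parity of the number of runner
  moves between any two given stations.

  If a piece starts from $P(\sigma)$, what is left of it is empty or is a reduced
  excursion from $\sigma$. By Lemmas~\ref{lem:excursion} and~\ref{lem:rotate}, if
  the piece ends with an empty hub, then it ends in $P(\sigma')$, where $\sigma'$
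  is equal to $\sigma$ or differs from it by a flip. By induction, the placement
  is of the form $P(\sigma)$ whenever the hub is empty. We let $\sigma_t$ be the
  state obtained in this way at the last time $t'\le t$ when the hub is empty.

  Item~\ref{it:a} follows from Observation~\ref{obs:placement}. Item~\ref{it:b}
  holds because only a gate can leave the hub. After the deletions, each piece
  that ends with an empty hub either is empty, or flips one step and moves a
  runner exactly once, between the stations joined by that step. The remaining
  piece, if any, contains at most one move of a runner by
  Lemma~\ref{lem:excursion}. Since distinct steps join distinct pairs of
  stations, this move affects the parity for at most one step. This proves
  item~\ref{it:c}.
\end{proof}

\section{Recoloring trees with list assignments}\label{sec:list}

We recall Theorem~\ref{thm:list}: \thmlist*

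We describe a reduction that serves for both of our theorems. A \emph{layering}
of a constraint graph $G$ is a partition $V_1,\dots,V_m$ of its vertices such
that the ends of each edge lie in the same layer or in consecutive layers. We
build one machine for each layer, turn each machine into a board, and assemble
the boards into a tree. A single layer is enough for Theorem~\ref{thm:list}.

\subsection{From constraint graphs to machines}

Each vertex $v$ of $G$ is represented by a small machine, its \emph{gadget}. For
each edge $f$ at $v$, the gadget has a distinguished step with no partner in the
gadget, the \emph{terminal} of $v$ for $f$. We say that $v$ \emph{uses} $f$ when
this terminal is closed.
\begin{itemize}
\item The gadget of an \textsc{and} vertex is a carousel with one track of type
  $(+,+,-)$. Steps $1$ and $2$ are the terminals for the light edges, and step
  $3$ is the terminal for the heavy edge.
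\item The gadget of an \textsc{or} vertex with edges $f_1,f_2,f_3$ has two
  carousels. The first has one track $\tau_1$ of type $(+,+,-)$. The second has
  two tracks $\tau_2$ and $\tau_3$ of type $(-,+,+)$. Step $1$ of $\tau_1$ is
  paired with step $1$ of $\tau_2$, and step $2$ of $\tau_1$ is paired with step
  $1$ of $\tau_3$. For each $j$, step $3$ of $\tau_j$ is the terminal for $f_j$.
\end{itemize}
The second gadget obtains a disjunction from a restricted one, in the spirit of
the protected \textsc{or} vertices of~\cite{HD05}.

\begin{lemma}\label{lem:gadget}
  In every state of the gadget of $v$, the set of edges used by $v$ contains a
  support. Moreover, one can choose for each support $S$ a state $\sigma_S$ in
  which $v$ uses exactly $S$, so that any two states $\sigma_S$ and $\sigma_{S'}$
  are joined by flips during which $v$ only uses edges of $S\cup S'$.
\end{lemma}

\begin{proof}
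  In a track of type $(+,+,-)$, the sets of closed steps in positions $0,1,2,3$
  are $\{3\}$, $\{1,3\}$, $\{1,2,3\}$ and $\{1,2\}$. This settles the case of an
  \textsc{and} vertex, with positions $0$ and $3$ as the chosen states.

  Let $v$ be an \textsc{or} vertex, and assume that it uses no edge. Then
  $\tau_1$ is in position $3$, so its steps $1$ and $2$ are closed. By~\ref{S2},
  neither $\tau_2$ nor $\tau_3$ is in position $0$. Neither is in position $3$,
  as their terminals are open. This contradicts~\ref{S1}.

  Write states as the triples of positions of $\tau_1,\tau_2,\tau_3$. We choose
  $(0,0,1)$, $(3,3,1)$ and $(3,1,3)$ for $\{f_1\}$, $\{f_2\}$ and $\{f_3\}$
  respectively. The required sequences are the following, where each arrow moves
  one track monotonically:
  \begin{align*}
    &(0,0,1)\to(0,0,0)\to(0,3,0)\to(0,3,1)\to(3,3,1),\\
    &(0,0,1)\to(0,0,3)\to(0,1,3)\to(3,1,3),\\
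    &(3,3,1)\to(3,3,3)\to(3,1,3).
  \end{align*}
  At all times one of $\tau_2,\tau_3$ is in position $0$ or $3$, and $\tau_1$ is
  in position $0$ whenever one of them is in position $0$. Hence~\ref{S1}
  and~\ref{S2} hold. The three sequences never use $f_3$, $f_2$ and $f_1$
  respectively.
\end{proof}

The machine $M_i$ contains the gadgets of the vertices of $V_i$. For each edge
$f$ with an end in $V_i$, it also contains a track of type $(+,+,-)$, the
\emph{wire} of $f$. If both ends of $f$ lie in $V_i$, the wire is a carousel by
itself. For $i<m$, the wires of the edges between $V_i$ and $V_{i+1}$ form a
single carousel $C_i$, of which $M_i$ and $M_{i+1}$ each have their own copy.

For each edge $f$, fix a \emph{first} end $u$ and a \emph{second} end $v$. In the
machine that contains $u$, we pair the terminal of $u$ for $f$ with step $1$ of
the wire of $f$. In the machine that contains $v$, we pair the terminal of $v$
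for $f$ with step $3$ of the wire of $f$. Partners do belong to different
carousels. For these pairs, condition~\ref{S2} reads as follows:
\begin{equation}\label{eq:wire}
  \begin{array}{l}
    \text{if $u$ uses $f$, the wire of $f$ in the machine of $u$ is in position
    $0$;}\\
    \text{if $v$ uses $f$, the wire of $f$ in the machine of $v$ is in position
    $3$.}
  \end{array}
\end{equation}

\subsection{From boards to a tree}

Let $B_i$ be the board given by Proposition~\ref{prop:board} for $M_i$. For
$i<m$, we identify the stations of $C_i$ in $B_i$ with the corresponding stations
in $B_{i+1}$, and we identify the two runners of $C_i$. We call this pebble
\emph{shared}. All the other cells and pebbles are kept distinct. In particular,
each of the two boards has its own fillers for $C_i$, and a pebble that is not
shared occupies a station in its own board only.

We define a tree $T$ with a list assignment $L$, whose colors are the cells.
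Start from a path $y_1\dots y_m$, in which the edge $y_iy_{i+1}$ stands for the
runner of $C_i$. For each pebble of $B_i$ that is not shared, add a new vertex
$x$ and an edge $y_ix$ that stands for it. The list of each of these edges is the
range of its pebble. If the pebble of $y_ix$ is guided, add one more vertex $x'$
and an edge $xx'$, its \emph{guide}, whose list consists of the two ends of the
range.

The edges at $y_i$ are exactly the pebbles of $B_i$, so an $L$-coloring of $T$
induces a placement of each board. Conversely, placements that agree on the
shared pebbles are induced by some $L$-coloring.

\begin{lemma}\label{lem:tree}
  Recoloring an edge that stands for a pebble performs a move in each board that
  contains this pebble. Conversely, a move that is valid in each board containing
  the pebble can be performed by at most two recolorings. Two $L$-colorings that
  induce the same placements are equivalent.
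\end{lemma}

\begin{proof}
  For free pebbles, moves and recolorings are the same thing. When a guided
  pebble is on an end of its range, its guide has the color of the other end.
  Hence the pebble cannot be recolored with the other end, and the guide does not
  prevent it from going to the middle cell. When the pebble is on the middle
  cell, the guide can be recolored at will, as it is adjacent to no other edge.
  We can thus clear either end before moving the pebble there. For the same
  reason, two $L$-colorings that differ only on guides are equivalent.
\end{proof}

\subsection{Correctness of the reduction}

Let $O$ be a legal orientation of $G$. Put all the copies of the wire of an edge
in position $0$ if the edge points to its first end, and in position $3$
otherwise. Put the gadget of each vertex $v$ in a state $\sigma_S$ from
Lemma~\ref{lem:gadget}, where $S$ is any support whose edges point to $v$. This
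satisfies~\ref{S1} and~\eqref{eq:wire}, so it defines a state $\sigma^i$ of each
machine $M_i$. The placements $P(\sigma^i)$ agree on the shared pebbles, which
are all at their homes. We say that an $L$-coloring \emph{represents} $O$ if it
induces placements of this form.

\begin{proposition}\label{prop:reduction}
  Let $\alpha$ and $\beta$ be $L$-colorings of $T$ that represent legal
  orientations $O$ and $O'$. Then $\alpha$ and $\beta$ are equivalent if and only
  if $O$ and $O'$ are equivalent.
\end{proposition}

\begin{proof}
  We first explain how to perform flips in $T$. By item~\ref{it:do} of
  Proposition~\ref{prop:board}, a flip in $M_i$ outside $C_{i-1}$ and $C_i$ is
  realized by moves of pebbles that are not shared. Now assume that the same flip
  of $C_i$ is possible in $M_i$ and in $M_{i+1}$. Item~\ref{it:do} gives a
  sequence of moves in each of the two boards. Each sequence moves a shared
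  pebble exactly once, and this move is the same in both. We perform the moves
  that precede it in the two boards, then the common move, and then the remaining
  ones. In both cases, Lemma~\ref{lem:tree} turns the moves into recolorings.

  By Lemma~\ref{lem:gadget}, we can change the support chosen at a vertex while
  using only edges that point to it, and thus without violating~\eqref{eq:wire}.
  Together with Lemma~\ref{lem:tree}, this shows that all the $L$-colorings that
  represent a given orientation are equivalent.

  Assume that $O$ and $O'$ differ only on an edge $f$. Each end of $f$ has a
  support that avoids $f$ and whose edges point to it, namely one given by the
  orientation in which $f$ points away from it. Represent $O$ with these
  supports. Neither end uses $f$, and all the other wires are in position $0$ or
  $3$. We can thus take the wire of $f$ to its opposite position by three flips,
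  performed in both copies if there are two. The result represents $O'$. By
  induction, equivalent orientations are represented by equivalent colorings.

  Conversely, consider a sequence of recolorings from $\alpha$ to $\beta$. By
  Lemma~\ref{lem:tree}, it induces a sequence of moves in each board. For each
  time $t$, item~\ref{it:read} of Proposition~\ref{prop:board} provides a state
  $\sigma_t^i$ of $M_i$, which we keep unchanged while no pebble of $B_i$ moves.

  \begin{claim}\label{cl:sync}
    At no time is one copy of a wire in position $0$ and the other in position
    $3$.
  \end{claim}

  The two copies start in the same position, and they have the same signs,
  stations and runner. The parities in item~\ref{it:c} thus predict the same
  three statuses for both. Each copy deviates from this prediction on at most one
  step, so the copies agree on the status of at least one step. On the other
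  hand, all three steps have different statuses in positions $0$ and $3$. This
  proves the claim.

  We define an orientation $O_t$ of $G$. An edge $f$ with first end $u$ and
  second end $v$ points to $u$ if its wire in the machine of $u$ is in position
  $0$ at time $t$, and to $v$ otherwise. If $u$ uses $f$, then $f$ points to $u$
  by~\eqref{eq:wire}. If $v$ uses $f$, then the wire in the machine of $v$ is in
  position $3$. The wire in the machine of $u$ is the same track or the other
  copy, so by Claim~\ref{cl:sync} it is not in position $0$, and $f$ points to
  $v$. By Lemma~\ref{lem:gadget}, every vertex uses all the edges of some
  support. Hence $O_t$ is legal.

  The only shared pebbles are runners. By item~\ref{it:b}, each recoloring thus
  changes the state of at most one machine, and does so by a single flip.
  Consecutive orientations therefore differ on at most one edge. The first
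  orientation is $O$, and the last one is $O'$ by item~\ref{it:a}. It follows
  that $O$ and $O'$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
  Given an instance of the problem of Theorem~\ref{thm:ncl}, apply the
  construction with $m=1$. It takes polynomial time, and it is correct by
  Proposition~\ref{prop:reduction}. The tree consists of $y_1$ with pendant paths
  of length $1$ or $2$. Every carousel has at most two tracks, hence at most five
  stations, and all the other lists have size at most $3$.
\end{proof}

\section{Recoloring trees with a fixed number of colors}\label{sec:fixed}

We recall Theorem~\ref{thm:fixed}: \thmfixed*

With layers of bounded size, the boards have bounded size, and we can reuse the
same colors along the tree. To remove the lists, we attach frozen stars, as
in~\cite{OSIZ18}. Such a star forbids a color on all the edges at a vertex, so
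the lists have to be of a special form.

\begin{lemma}\label{lem:nolist}
  Let $T$ be a tree, let $A(v)\subseteq[k]$ for each vertex $v$, and let
  $L(uv)=A(u)\cap A(v)$ for each edge $uv$. Given two $L$-colorings $\alpha$ and
  $\beta$ of $T$, one can construct in polynomial time a tree $T'$ with two
  $k$-edge-colorings that are equivalent if and only if $\alpha$ and $\beta$ are.
  The tree $T'$ is obtained by attaching at most $k^2$ new vertices to each
  vertex of $T$.
\end{lemma}

\begin{proof}
  For each vertex $v$ and each color $\gamma\in[k]\setminus A(v)$, add a new
  neighbor $x$ of $v$, with $k-1$ new leaves adjacent to $x$. Extend $\alpha$ and
  $\beta$ in the same way, giving the color $\gamma$ to $vx$ and the other $k-1$
  colors to the other edges at $x$. All the colors appear at $x$, so no edge at
  $x$ can ever be recolored. The new edges thus forbid on an edge $uv$ of $T$
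  exactly the colors outside $A(u)\cap A(v)$, and the sequences of recolorings
  are the same in both instances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  Let $w$ be the constant of Theorem~\ref{thm:ncl}, let $k_0=184w$ and fix
  $k\ge k_0$. Let $G$ be a constraint graph of bandwidth at most $w$, with two
  legal orientations. Compute an ordering that witnesses this bound, and cut it
  into intervals $V_1,\dots,V_m$ of $w$ consecutive vertices, the last one being
  possibly shorter. This is a layering of $G$. Let $T$ and $L$ be as in
  Section~\ref{sec:list}, and let $\alpha$ and $\beta$ represent the two
  orientations.

  The gadgets of $M_i$ have at most $3w$ tracks and $2w$ carousels in total. In
  addition, $M_i$ has at most $3w$ wires, which form at most $3w+2$ carousels. By
  Proposition~\ref{prop:board}, the number of cells of $B_i$ is at most
  \[
    14\cdot6w+(5w+2)+1\le92w\le k/2.
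  \]
  For $i=1,\dots,m$ in turn, choose an injection $\varphi_i$ from the cells of
  $B_i$ to $[k]$. For $i>1$, we require that $\varphi_i$ agrees with
  $\varphi_{i-1}$ on the stations of $C_{i-1}$, and maps the other cells outside
  the image of $\varphi_{i-1}$. This is possible by the above bound. Rename by
  $\varphi_i$ the colors of the edges that stand for pebbles of $B_i$ and of
  their guides. The two renamings of a shared pebble coincide. Any two adjacent
  edges are renamed by a common injection, so the $L$-colorings and the
  recolorings are unaffected.

  Let $A(y_i)$ be the image of $\varphi_i$. For every other vertex $x$ of $T$,
  let $A(x)$ be the list of the edge that leaves $x$ towards the path
  $y_1\dots y_m$. By the choice of the injections, $A(y_i)\cap A(y_{i+1})$
  consists of the stations of $C_i$, so it is the list of $y_iy_{i+1}$. The range
  of a pebble of $B_i$ is contained in $A(y_i)$, and the list of a guide is
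  contained in the range of its pebble. Hence $L(uv)=A(u)\cap A(v)$ for every
  edge $uv$ of $T$.

  By Lemma~\ref{lem:nolist} and Proposition~\ref{prop:reduction}, we obtain in
  polynomial time a tree $T'$ with two $k$-edge-colorings that are equivalent if
  and only if the two orientations of $G$ are. Deleting the edges $y_iy_{i+1}$
  splits $T'$ into $m$ subtrees whose sizes are bounded by a function of $k$.
  Listing their vertices one subtree after the other shows that $T'$ has bounded
  bandwidth.
\end{proof}

\end{document}
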